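\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cy}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\dm}{\operatorname{dim}'}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\title{Module categories associated to Haagerup-Izumi subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be the principal even part of a Haagerup-Izumi subfactor for a finite Abelian group $G$ of order at least $3$, and suppose that $1+X$ admits a Q-system for every noninvertible simple object $X$. For every $G$ other than $\cy4\times\cy2$ we classify the simple module categories over $\C$. Apart from those coming from subgroups of $G$ there are exactly $1$, $4$, or $24$ of them, according to the $2$-rank of $G$. For every $G$ other than $\cy2\times\cy2$ we show that the Brauer-Picard group is the product of $\Out(\C)$ with an explicit group of order $1$, $2$, or $6$. Both exceptions are genuine.
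\end{abstract}

\maketitle

\section{Introduction}

The Haagerup-Izumi subfactors, or $3^G$ subfactors, are obtained from the Haagerup subfactor by replacing its $\cy3$ symmetry with a finite Abelian group $G$ \cite{Izu}. The principal even part $\C$ has simple objects $g$ and $g\rho$ for $g\in G$, with
\[ g\rho=\rho g^{-1},\qquad \rho^2=1+\sum_{g\in G}g\rho . \]
We are interested in the module categories over $\C$ and in its Brauer-Picard group.

The Haagerup category has three simple module categories \cite{GS}. Grossman treated the two groups of order four, using computer enumerations of fusion modules \cite{Gro}. For $\cy4$ he found $7$ simple module categories and Brauer-Picard group $\cy2$. For $\cy2\times\cy2$ he found $30$ simple module categories and a Brauer-Picard group of order $360$, which Edie-Michell identified as $\mathcal S_3\times\mathcal A_5$ \cite{Edi}. Recently Gannon, Schopieray, and Yadav showed that for a cyclic group of odd order $n$ there are $\tau(n)+1$ simple module categories, where $\tau(n)$ is the number of divisors of $n$ \cite{GSY}. We know of no general result for groups of even order or for noncyclic groups.

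Here we allow an arbitrary group $G$ of order $n\geq3$. We work in the class of categories studied by Grossman and Izumi in \cite{GI}, namely the unitary generalized Haagerup categories such that
\begin{equation}\tag{Q}
1+g\rho\ \text{ admits a Q-system for every } g\in G.
\end{equation}
For odd $n$ this says only that $\C$ comes from a $3^G$ subfactor, since the $g\rho$ are then all conjugate.

Let $G_2=\{z\in G:2z=0\}$. By \cite{GI} its order is at most $4$, and its elements lift to the Drinfeld center. Write $\Lambda(H,\psi)$ for the twisted group algebra of a subgroup $H\subseteq G$ and a class $\psi\in H^2(H,\mathbb C^*)$, and let $\mu(G)$ be the number of pairs $(H,\psi)$. If $H\subseteq G_2$, the half-braiding makes the tensor product of $\Lambda(H,\psi)$ with any algebra into an algebra.

\begin{theorem}\label{main}
Suppose that $G\not\cong\cy4\times\cy2$. Every simple module category over $\C$ is the category of modules over exactly one of the algebras
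\begin{enumerate}
\item $\Lambda(H,\psi)$, with $H\subseteq G$;
\item $\Lambda(H,\psi)\otimes(1+g\rho)$, with $H\subseteq G_2$ and $g$ in a set of representatives for $G/2G$.
\end{enumerate}
The number of simple module categories is therefore $\mu(G)+1$, $\mu(G)+4$, or $\mu(G)+24$, according as $|G_2|$ is $1$, $2$, or $4$.
\end{theorem}

This explains the numbers in \cite{Gro} as $7=3+4$ and $30=6+24$, with no computer search. For a cyclic group of even order $n\geq4$ the count is $\tau(n)+4$. For instance, the examples for $\cy6$, $\cy8$, and $\cy{10}$ in \cite{GI} each have eight simple module categories.

\begin{theorem}\label{bp}
Suppose that $G\not\cong\cy2\times\cy2$, and let $S$ be the Sylow $2$-subgroup of $G$. The Brauer-Picard group of $\C$ is isomorphic to $\Pi\times\Out(\C)$, where
\[
\Pi=\begin{cases}
\mathcal S_3& \text{if } S\cong\cy2\times\cy2,\\
\cy2& \text{if } S\cong\cy2 \text{ or } S\cong\cy{2^j}\times\cy2,\ j\geq2,\\
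1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The group $\Out(\C)$ is the stabilizer of a solution of Izumi's equations \cite[Theorem 5.9]{Izu}, and we do not compute it further. Neither excluded group can be restored. For $\cy2\times\cy2$ the formula would give a group of order $72$ rather than $360$. For $\cy4\times\cy2$ the Asaeda-Haagerup subfactor produces module categories outside the list. We determine the dimensions of the simple objects in such module categories, up to rational factors in their squares, but we do not enumerate them. We also do not prove here that (Q) follows from the existence of a single Q-system when $n$ is even, and we construct no new solutions of Izumi's equations.

The main tool is a way of assigning to each module category a vector in a Hilbert space of dimension $|G_2|$, so that inner products are given by fusion data. The positivity of the squared length of such a vector is a case of the Schur product criterion of Liu, Palcoux, and Wu \cite{LPW}, which Etingof, Nikshych, and Ostrik interpreted in the Drinfeld center \cite{ENO2}. We use the inner products between different module categories. The Q-systems in (Q) give a basis, so these inner products satisfy exact identities, to which we apply Galois conjugation and $2$-adic arithmetic. The comparison of module categories through the bimodules between them follows \cite{GS,Gro}.

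Section 2 collects background. In Section 3 we show that a module category has one of three numerical types. Section 4 constructs the inner product, and Section 5 carries out the classification. Section 6 treats the Brauer-Picard group, and Section 7 the two exceptional groups.

\section{Preliminaries}

\subsection{Module categories and bimodules}
Module categories are semisimple, and simple means indecomposable. General references are \cite{Ost1,EGNO}. If $\M$ and $\M'$ are the categories of right modules over division algebras in $\C$, we write $[\M,\M']$ for the category of bimodules between these algebras. Thus $[\C,\M]=\M$, and $[\M,\M]$ is the dual category. These categories form a rigid bicategory, which is unitary because every module category over $\C$ is unitarizable \cite{CGGH}.

We write tensor products by juxtaposition, $\bar w$ for the dual of $w$, and $(v,w)$ for $\dim\Hom(v,w)$. We regard objects as vectors in a Euclidean space having the simple objects as an orthonormal basis, and we use Frobenius reciprocity freely. The dimension function is multiplicative, and the squared dimensions of the simple objects of $[\M,\M']$ sum to $\dim\C$.

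If $w\in[\M,\M']$ is simple, then $w\bar w$ is a division algebra in $[\M,\M]$ which determines $\M'$. Its invertible summands form a subalgebra $\Lambda$, and $w$ factors as $\pi w'$ with $\pi\bar\pi=\Lambda$ and $w'$ simple \cite{GIS}.

\subsection{The Drinfeld center}
An object $Y\in\mathcal Z(\C)$ has an image $Y_\M$ in each $[\M,\M]$, together with unitary half-braidings $Y_\M w\cong wY_{\M'}$ for $w\in[\M,\M']$. Encircling by a loop labelled $w$ gives a map
\[ \Theta_w:\Hom(1,Y_{\M'})\to\Hom(1,Y_\M). \]
It is additive in $w$, and $\Theta_v\Theta_w=\Theta_{vw}$ and $\Theta_w^*=\Theta_{\bar w}$. We use the following standard facts.

\begin{enumerate}
\item[(Z1)] As $Y$ runs over the simple objects of $\mathcal Z(\C)$ with $1\subset Y_\M$, the spaces $\Hom(1,Y_\M)$ run once through the irreducible representations of the Grothendieck ring of $[\M,\M]$. The unit corresponds to $\dim$. If $Y$ corresponds to a character $\chi$, then $\dim Y=\dim\C/\sum_w|\chi(w)|^2$, summed over simple $w$ \cite[Theorem 2.13]{Ost2}.
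\item[(Z2)] The objects $Y$ with $Y_\M\cong1$ correspond to the characters of the universal grading group of $[\M,\M]$, and they have trivial braiding.
\item[(Z3)] The center of $\Vect_G$ is pointed, with group $A=G\times\hat G$ and quadratic form $(s,\chi)\mapsto\chi(s)$. The pairs $(H,\psi)$ correspond bijectively to simple module categories over $\Vect_G$, and to Lagrangian subgroups $L\subset A$. The dual category is pointed with group $A/L\cong\hat L$. Between the algebras for $L$ and $L'$ there are $|L\cap L'|$ simple bimodules.
\end{enumerate}

\subsection{Haagerup-Izumi subfactors}
Let $d=(n+\sqrt{n^2+4})/2$ be the dimension of $\rho$, and let $d'=-1/d$ be its Galois conjugate. Then $d$ is irrational, $d>n$, and $\dim\C=n(1+d^2)$. Put $e=|G_2|=|G/2G|$. We write $G$ additively.

Izumi realizes $\C$ by endomorphisms $\alpha_g$ and $\rho$ of a factor, where $\alpha$ is an action and $\alpha_g\rho=\rho\alpha_{-g}$ holds exactly \cite{Izu}. So the invertible objects span $\Vect_G$, and the $g\rho$ span the $\Vect_G$-bimodule category obtained by twisting with inversion.

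For $z\in G_2$, the automorphism $\alpha_z$ acts on $\Hom(g\rho,\rho^2)$ by a sign $\epsilon_z(g)$. Under (Q) the function $\epsilon_z$ is a character of $G$, and it defines a half-braiding for $z$ \cite{GI}. This half-braiding is unique, since $\C$ has no nontrivial grading. Only elements of $G_2$ commute with $\rho$. Hence the invertible objects of $\mathcal Z(\C)$ span a braided category $\I$ which is equivalent to $\Vect_{G_2}$ as a tensor category. We regard its group of simple objects as a subgroup $I\subset A$ via $z\mapsto(z,\epsilon_z)$. The self-braiding $\theta(z)=\epsilon_z(z)$ is a quadratic form with values $\pm1$. A \emph{boson} is an element $z\neq0$ with $\theta(z)=1$.

For each $g\in G$ we fix a Q-system $1+g\rho=\iota_g\bar\iota_g$, where $\iota_g$ is a simple object of the associated module category $\M_g$.

\section{A first look at the module categories}

\subsection{Fusion modules}
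We will need categories slightly more general than $\C$. Say that a fusion category has \emph{multiplicity} $m$ if its invertible objects form an Abelian group $F$ of order $n/m$, which acts simply transitively on the other simple objects, and one of these satisfies
\[ g\sigma=\sigma g^{-1},\qquad \sigma\bar\sigma=1+m\sum_{g\in F}g\sigma. \]

\begin{lemma}\label{orbits}
In a simple module category over a category of multiplicity $m$, the simple objects form exactly two $F$-orbits. Let $x$ and $y$ be representatives, with stabilizers $H$ and $K$ of orders $h$ and $k$. Suppose $\sigma x$ has $t$ simple summands in the orbit of $x$ and $t'$ in the orbit of $y$.
\begin{enumerate}
\item We have $\dim(x)^2=h(1+td)$ and $\dim(y)^2=k(1+(n-t)d)$, and these numbers are different. Moreover $kt'^2=h(1+t(n-t))$.
\item The function $f_x(g)=(g\sigma x,x)$ on $F/H$, whose sum is $t$, is either constant or differs from a constant by $\pm1$ at a single point. If it is constant then $h\geq k$. If not, then $(g\sigma x,y)$ is independent of $g\in F$.
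\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar\sigma$ is a translate of $\sigma$, the operator $\sigma$ is self-adjoint on the $F$-invariant vectors and satisfies $\sigma^2=1+n\sigma$ there. It preserves the orthogonal complement, on which it is an isometry because $\sum_g g$ acts as zero.

On the invariant vectors, $\sigma$ is given by an irreducible non-negative integer matrix indexed by the orbits. Thus $d$ is a simple eigenvalue, and so is its conjugate $d'$. There are therefore two orbits, and the matrix has trace $n$ and determinant $-1$. Computing $\sum_g(g\sigma x,y)$ in two ways shows that $\sigma y$ has $kt'/h$ summands in the orbit of $x$, and the determinant gives the formula for $t'$. The dimensions follow from
\[ x\bar x=\sum_{s\in H}s+\sum_{g\in F}f_x(g)\,g\sigma . \]
If they were equal we would have $h=k$ and $t=n/2$, so $t'^2=1+t^2$, which is impossible.

Let $P=|F/H|$, and let $x^\circ$ be the projection of $x$ to the complement of the invariant vectors. Then $\|\sigma x^\circ\|^2=1-1/P$. The component of $\sigma x^\circ$ on the orbit of $x$ has squared norm $\frac1P\sum(f_x(g)-f_x(g'))^2$, summed over unordered pairs in $F/H$. If $f_x$ is not constant this is at least $1-1/P$, with equality only for functions of the stated form. So $f_x$ has that form, and $\sigma x^\circ$ vanishes on the orbit of $y$. If $f_x$ is constant, then $\sigma$ embeds the vectors of sum zero on the orbit of $x$ into those on the orbit of $y$, and so $h\geq k$.
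\end{proof}

The \emph{type} of a simple $\C$-module category is the smaller of $t$ and $n-t$. The module categories of type $0$ are those of the algebras $\Lambda(H,\psi)$. They are mutually inequivalent, since the orbit with $t=0$ recovers the module category over $\Vect_G$.

The algebras in Theorem \ref{main}(2) give module categories of type $1$. In $\M_0$ we have $(\rho\iota_0,\rho\iota_0)=2$, so $\rho\iota_0=\iota_0+\kappa$ with $\kappa$ simple. Thus $h=t=t'=1$ and $k=n$, and $G$ fixes $\kappa$. The same holds in each $\M_g$.

\subsection{Invertible objects in the center}
The bound $e\leq4$ in the next lemma is due to Grossman and Izumi \cite{GI}. We reprove it because we also need the non-degeneracy, which is an additional assumption in \cite{GI}.

\begin{lemma}\label{central}
We have $e\leq4$.
\begin{enumerate}
\item If $e=2$ and $G_2=\{0,z\}$, then $\epsilon_z\neq1$, and $z$ is a boson iff $4\mid n$.
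\item If $e=4$, then $\theta$ is non-degenerate, the Sylow $2$-subgroup of $G$ is $\cy{2^j}\times\cy2$ for some $j\geq1$, and there is a boson iff $8\mid n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $e>1$. Since $G$ fixes $\kappa$, there is an algebra $\Lambda=\Lambda(G_2,\psi)$ in $\I$ over which $\kappa$ is a module. Let $\M$ be the category of $\Lambda$-modules in $\M_0$, and let $\pi\in[\M_0,\M]$ be the free module functor. The group $\hat G_2$ acts on $\M$ by twisting module structures, and $\kappa\pi$ is the sum of the $e$ distinct twists $y_\phi$ of one structure $y=y_1$ on $\kappa$.

The $y_\phi$ have equal dimensions and are permuted by $G$, so by Lemma \ref{orbits} they form an orbit. Hence $gy_\phi=y_{\phi\beta_g}$, where $g\mapsto\beta_g$ is an isomorphism $G/2G\to\hat G_2$. Explicitly, $\beta_g(z)$ is the product of $\epsilon_z(g)$ and the commutator of the actions of $z$ and $g$ on $\kappa$. This commutator is an alternating bicharacter, so $\beta_z(z)=\theta(z)$.

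The other orbit contains $x=\iota_0\pi$, and $x\bar x=\Lambda\otimes(1+\rho)$. So the function $f_y$ on $G/2G$ has sum $n-1\equiv-1\pmod e$. By Lemma \ref{orbits} it is a constant minus $\delta_{g_1}$ for some $g_1\in G/2G$.

Fix $0\neq z\in G_2$, and consider
\[ V=\sum_{\phi\in\hat G_2}\phi(z)\,\bar\iota_zy_\phi=\sum_{s\in G/2G}\beta_s(z)\,\bar\iota_z sy. \]
Since $(\bar\iota_zsy,\bar\iota_zs'y)=\delta_{s,s'}+f_y(z-s-s')$, we get
\[ \|V\|^2=e\,\bigl(1-\theta(z)\beta_{g_1}(z)\bigr). \]

We claim that $V\neq0$. The object $w=\bar\iota_z\iota_0$ is simple. It is fixed by $z$, as $((1+z\rho)\iota_0,z\iota_0)=1$. Since $(w\pi,w\pi)=(1+z\rho,x\bar x)=2$, its stabilizer in $G_2$ is exactly $\{0,z\}$. Therefore $w\pi=w_++w_-$, where the summands are induced from the two module structures on $w$ over the subalgebra $1+z$. Twisting by $\phi$ exchanges them iff $\phi(z)=-1$. Now
\[ (\bar\iota_zy,w\pi)=(\bar\iota_z\kappa,w)=(\kappa,(1+z\rho)\iota_0)=1, \]
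so $w_+$ has coefficient $\pm e/2$ in $V$. This proves the claim.

Thus the quadratic form $\theta\beta_{g_1}$ is $-1$ on every nonzero element of $G_2$. An anisotropic quadratic form over $\mathbb F_2$ has dimension at most $2$, and in dimension $2$ its bilinear form is non-degenerate. This bilinear form is also that of $\theta$.

If $e=2$, the commutator of $z$ with every $g$ is trivial, since the Sylow $2$-subgroup is cyclic. So $\epsilon_z(g)=\beta_g(z)$, which is $1$ iff $g\in2G$. This gives (1).

Let $e=4$. Every nonzero $z\in G_2\cap2G$ is a boson. So there is one if $8\mid n$, and non-degeneracy gives $G_2\not\subseteq2G$, which determines the Sylow subgroup. If $8\nmid n$, then $\beta$ is a non-degenerate pairing on $G_2\cong G/2G$. Suppose $z$ is a boson and $z'\notin\{0,z\}$. Then $\beta_z(z')\beta_{z'}(z)=-1$ by non-degeneracy of $\theta$, so one of these factors is $1$. Together with $\beta_z(z)=1$, this puts $z$ in the left or right kernel of $\beta$, a contradiction.
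\end{proof}

\subsection{Algebras of invertible objects}
For a Lagrangian subgroup $L\subset A$, let $\N_L$ be the corresponding $\C$-module category of type $0$. Put $\C_L=[\N_L,\N_L]$ and $G_L=A/L$.

\begin{lemma}\label{duals}
We have $|L\cap I|\leq2$. If $L\cap I=0$, then $\C_L$ has multiplicity $1$. Otherwise $\C_L$ is $\cy2$-graded, and its trivial component has multiplicity $2$. In both cases $G_L$ is the group of invertible objects.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{central}, since $L\cap I$ is isotropic.

The category $\C_L$ is the direct sum of the dual of $\Vect_G$ and a bimodule category over this dual. The latter is Morita conjugate to the span of the $g\rho$. It is therefore invertible and induces $-1$ on $A$. Since $-L=L$, it is trivial as a one-sided module category. So the remaining simple objects form one free orbit $\{g\sigma\}_{g\in G_L}$, we have $g\sigma=\sigma g^{-1}$, and $\dim\sigma=d$.

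Write $\sigma\bar\sigma=1+\sum_g r(g)g\sigma$, so that $\sum_gr(g)=n$. For a nontrivial character $\eta$ of $G_L$ let $\hat r=\sum_gr(g)\eta(g)$. We claim that $\hat r\in\{0,\pm n\}$.

Let $\bar\sigma=g_0\sigma$. The function $r$ is invariant under translation by $2G_L$ and by $g_0$, because $\sigma\bar\sigma$ is invariant under conjugation and duality. So we may assume that $\eta^2=1$ and $\eta(g_0)=1$. Then $n$ is even, and so is $\hat r$. We can extend $\eta$ to two characters of the Grothendieck ring, sending $\sigma$ to the two roots $\lambda$ and $-1/\lambda$ of $\lambda^2=1+\hat r\lambda$.

By (Z1) these give simple central objects of dimensions $(1+d^2)/(1+\lambda^{\pm2})$, whose sum is $2+nd$. Each contains the unit of $\C_L$, so the dimensions are $1+qd$ and $1+(n-q)d$ for an integer $0\leq q\leq n$. Their ratio is $\lambda^{\pm2}$, which gives
\[ \hat r^2=\lambda^2+\lambda^{-2}-2=\frac{(n-2q)^2}{1+q(n-q)}. \]
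The image of a central object in $\C$ is invariant under conjugation by $G$, so $q$ is a multiple of $n/e$. If $0<q<n$, then $n/4\leq q\leq3n/4$ and $\hat r^2<4/3$, whence $\hat r=0$. This proves the claim.

Since $r\geq0$, the claim means that $r$ is $m$ times the indicator function of a coset of a subgroup $F\supseteq2G_L$ of index $m$. Replacing $\sigma$ by a translate, we may take the coset to be $F$. Then the universal grading group of $\C_L$ is $G_L/F$, and the trivial component has multiplicity $m$. Finally, $z\in I$ has trivial image in $\C_L$ iff $z\in L$, so $m=|L\cap I|$ by (Z2).
\end{proof}

Let $\M$ be a simple $\C$-module category, and consider a simple object of squared dimension $h(1+td)$. The invertible part of its algebra determines a Lagrangian subgroup $L$, which depends only on the orbit. Dividing by this subalgebra gives a simple object $x\in[\N_L,\M]$ with $\dim(x)^2=1+td$, on which $G_L$ acts freely. We call $x$ a \emph{reduced object} for the orbit.

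If $\C_L$ is graded, the $G_L$-orbit of $x$ splits into two $F$-orbits of equal dimension. By Lemma \ref{orbits} they lie in different simple module categories over the trivial component. So $[\N_L,\M]$ is a graded module category, and $x\bar x$ lies in the trivial component.

\begin{corollary}\label{types}
The type of $\M$ is $0$, $1$, or $n/2-1$. If it is greater than $1$, then $4\mid n$, and the Lagrangian subgroup of each orbit contains a boson.
\end{corollary}

\begin{proof}
Apply Lemma \ref{orbits} to a reduced object $x$, for which $h=1$. If $f_x$ is not constant, then $t\equiv\pm1\pmod{n/m}$. If it is constant, then $n/m$ divides $t$ and $k=1$, so $1+t(n-t)$ is a square. This excludes $t=n/2$. Since $m\leq2$, the result follows from Lemmas \ref{central} and \ref{duals}.
\end{proof}

\section{An inner product on module categories}

\subsection{The conjugate dimension}
Let $\dm$ be the character of the Grothendieck ring of $\C$ with $\dm(g)=1$ and $\dm(g\rho)=d'$, and let $X\in\mathcal Z(\C)$ correspond to it under (Z1). Then $\dim X=d^2$. No other character gives an object of this dimension, so $X$ is self-dual. Fix a unit vector $\xi_\C\in\Hom(1,X_\C)$.

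In each simple module category $\M$ choose a simple object $x_\M$ whose parameter $t$ is the type of $\M$. Take $x_\C=1$ and $x_{\M_g}=\iota_g$.

\begin{lemma}
There are unit vectors $\xi_\M\in\Hom(1,X_\M)$ and real numbers $\dm(w)$ such that $\Theta_w\xi_{\M'}=\dm(w)\xi_\M$ for all $w\in[\M,\M']$, and $\dm(x_\M)>0$. The function $\dm$ is additive, multiplicative, and invariant under duality.
\end{lemma}

\begin{proof}
The vectors $\Theta_{\bar v}\xi_\C$, for simple $v\in\M$, have Gram matrix $\dm(v\bar v')$. This is the matrix of the element $\sum_c\dm(c)c$, summed over simple $c\in\C$, acting on the fusion module of $\M$. It is real, and it has rank one because $\dm$ occurs once in that module by the proof of Lemma \ref{orbits}. Its diagonal entry at $x_\M$ is $h(1+td')>0$.

Let $\xi_\M$ be the normalization of $\Theta_{\bar x_\M}\xi_\C$. Then every $\Theta_{\bar v}\xi_\C$ is a real multiple of $\xi_\M$. Taking $\bar v=w\bar x_{\M'}$ gives the same conclusion for $\Theta_w\xi_{\M'}$. The properties of $\dm$ follow from those of $\Theta$.
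\end{proof}

For simple $w\in[\M,\M']$, the vectors $\xi_\M$ and $\xi_{\M'}$ give two isometries $w\to X_\M w$, the second by means of the half-braiding. Taking a trace shows that
\begin{equation}\label{angle}
\text{the inner product of these two isometries is }\ \dm(w)/\dim(w).
\end{equation}
In particular $|\dm(w)|\leq\dim(w)$.

It follows that $\dm$ is the Galois conjugate of $\dim$ on each $\C_L$. Indeed, let $\pi\bar\pi$ be the algebra of $L$. Every invertible object of $\C_L$ is a summand of some $\bar\pi s\pi$ with $s\in G$, on which $\dm$ and $\dim$ agree. So $\dm=1$ on $G_L$, and evaluating on $\bar\pi\rho\pi$ gives $\dm(\sigma)=d'$.

\subsection{The inner product}
Summing over the simple objects of $[\M,\M']$, define
\[ \langle\M,\M'\rangle=\frac{d^3}{1+d^2}\sum_w\frac{\dm(w)^3}{\dim(w)}. \]

\begin{proposition}\label{hilbert}
There are a Hilbert space $W$ of dimension $e$ and vectors $\omega_\M\in W$ with $\langle\omega_\M,\omega_{\M'}\rangle=\langle\M,\M'\rangle$. Moreover, for every $[\M,\M']$,
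\begin{equation}\label{orth}
\sum_w\dim(w)\dm(w)=0,\qquad \sum_w\dm(w)^2=n(1+d'^2).
\end{equation}
\end{proposition}

\begin{proof}
For $Y\in\mathcal Z(\C)$ consider the operator
\[ E=\frac1{\dim\C}\sum_w\dim(w)\Theta_w:\Hom(1,Y_{\M'})\to\Hom(1,Y_\M). \]
The Grothendieck ring of $[\M,\M]$ acts on its image through $\dim$. By (Z1), $E$ vanishes when $Y$ is simple and nontrivial, and it is the identity when $Y=1$. So $E$ is the orthogonal projection onto $\Hom_{\mathcal Z(\C)}(1,Y)$, which is a subspace of both its source and its target.

Take $Y=X^l$. For simple $w$, the number $\langle\Theta_w\xi_{\M'}^{\otimes l},\xi_\M^{\otimes l}\rangle$ is the trace of the $l$-th power of the scalar endomorphism of $w$ in \eqref{angle}. Therefore
\[ \langle E\xi_{\M'}^{\otimes l},\xi_\M^{\otimes l}\rangle=\frac1{\dim\C}\sum_w\dim(w)^{2-l}\dm(w)^l. \]
For $l=1$ this gives the first identity in \eqref{orth}. For $l=3$ it gives the vectors: let $W=\Hom_{\mathcal Z(\C)}(1,X^3)$, and let $\omega_\M$ be $\sqrt{nd^3}$ times the projection of $\xi_\M^{\otimes3}$ to $W$.

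For the second identity put $R_{\M,\M'}=\sum_w\dm(w)w$. Frobenius reciprocity gives $\bar x_\M R_{\C,\M'}=\dm(x_\M)R_{\M,\M'}$. Applying $\dm$ shows that the sum is independent of $\M$. By symmetry it is independent of $\M'$, and for $\C$ it has the stated value.

It remains to find $\dim W$. Since $0<\dm(\iota_g)<\dim(\iota_g)$, the two isometries in \eqref{angle} are independent for $w=\iota_g$. So $(X_\C,1+g\rho)\geq2$ for all $g$, and comparing dimensions gives $X_\C=1+\sum_gg\rho$. The only irreducible representations of the Grothendieck ring of $\C$ with $G$-invariant vectors are $\dim$ and $\dm$. By (Z1), the $G$-invariant part of $\Hom(1,X_\C\bar X_\C)$ therefore has dimension
\[ (X^2,1)+(X^2,X)=1+\dim W. \]
This is the fixed point algebra for the conjugation action of $G$ on $\operatorname{End}(X_\C)\cong\mathbb C^{n+1}$. That action has $1+e$ orbits on the minimal projections.
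\end{proof}

For a simple object $w$ define real numbers $a_w$ and $b_w$ by
\[ \dim(w)=a_w+b_wd,\qquad\dm(w)=a_w+b_wd'. \]
By \eqref{orth}, the vectors $a=\sum a_ww$ and $b=\sum b_ww$ in each $[\M,\M']$ are orthogonal and have squared norm $n$.

\begin{lemma}\label{formulas}
If $\M$ has type $t$, then
\[ \langle\C,\M\rangle=\frac{n(n-2t)}{\sqrt{1+t(n-t)}}. \]
For any $\M$ and $\M'$,
\[ \langle\M,\M'\rangle=-4+\frac{n^2+4}{n}J(\M,\M'),\quad\text{where}\quad J(\M,\M')=\sum_w\frac{a_w(a_w^2-b_w^2)}{a_w+b_wd}. \]
\end{lemma}

\begin{proof}
By \eqref{orth}, $\dm$ has opposite signs on the two orbits in $\M$. Put $U=1+td$ and $U'=1+(n-t)d$. Then $d^2(1+td')=U'$, and symmetrically for the other orbit. Hence $(1+d^2)\langle\C,\M\rangle=n(U'^2-U^2)/\sqrt{UU'}$. The first formula follows from $U+U'=1+d^2$ and $UU'=d^2(1+t(n-t))$.

For the second, note that $d\,\dm(w)=a_wd-b_w$. The cubic form
\[ \frac{(\alpha d-\beta)^3}{1+d^2}-\frac{n^2+4}{n}\,\alpha(\alpha^2-\beta^2) \]
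vanishes at $\alpha=-\beta d$, so it is $\alpha+\beta d$ times a quadratic form. The coefficients of $\alpha^2$ and $\beta^2$ in this quadratic form add up to
\[ \frac{d^3}{1+d^2}-\frac{n^2+4}{n}-\frac1{d(1+d^2)}=-\frac4n. \]
So its values at the points $(a_w,b_w)$ sum to $-4$.
\end{proof}

Objects with $a_w=\pm b_w$ contribute nothing to $J$, and neither do those with $a_w=0$.

\section{The classification}

\subsection{Module categories of type $1$}
Let $\M$ have type $1$, let $x=x_\M$, and let $y$, $H$, $h$, and $k$ be as in Lemma \ref{orbits}. Then $hkn$ is a square.

\begin{lemma}\label{pairs}
Let $w\in[\M_g,\M]$ be simple. Then $b_w$ is a non-negative integer multiple of $\sqrt{k/n}$. Either $a_w=\pm b_w$, or $w$ belongs to a pair $\{w,w'\}$ with $w+w'=\bar\iota_gsx$ for some $s\in G$. The pairs are disjoint, and each satisfies
\[ a_w=b_{w'},\qquad b_w=a_{w'},\qquad a_w+b_w=\sqrt h. \]
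\end{lemma}

\begin{proof}
Suppose $\iota_gw$ has $p$ simple summands in the orbit of $x$ and $q$ in the orbit of $y$. Since $(1+(n-1)d)/(1+d)=(d-1)^2/n$, we have
\[ \dim(w)=p\sqrt h+q\sqrt{k/n}\,(d-1). \]
As $\dm(y)<0$, the same formula with $d'$ in place of $d$ gives $\dm(w)$. Thus $b_w=q\sqrt{k/n}$ and $a_w+b_w=p\sqrt h$. If $p=0$ then $a_w=-b_w$.

Otherwise $w$ is a summand of some $u_s=\bar\iota_gsx$ with $s\in G/H$. The function $f_x$ is the indicator of a point $g_0\in G/H$, so
\[ (u_s,u_{s'})=\delta_{s,s'}+\delta_{s+s',\,g-g_0}. \]
The values of $\dim$ and $\dm$ on $u_s$ are $\sqrt h(1+d)$ and $\sqrt h(1+d')$. If $2s\neq g-g_0$, then $u_s$ is simple and $a_w=b_w$. If $2s=g-g_0$, then $u_s$ has two simple summands, which occur in no other $u_{s'}$. So $p=1$ for both, and the stated relations follow.
\end{proof}

Adding the contributions of the two members of each pair, we find
\begin{equation}\label{Jpairs}
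J(\M_g,\M)=\sum_{\{w,w'\}}\frac{(a_w^2-b_w^2)^2}{a_w^2+b_w^2+a_wb_w\sqrt{n^2+4}}.
\end{equation}

Take $\M=\M_{g'}$, so that $h=1$, $k=n$, and $g_0=g'$. There are $e$ pairs if $g\equiv g'\pmod{2G}$, and none otherwise. Each pair consists of an invertible object and an object of dimension $d$. Every noninvertible simple object has dimension $a_w+b_wd$ with integers $a_w$ and $b_w>0$. We conclude:
\begin{itemize}
\item $\M_g\cong\M_{g'}$ iff $g\equiv g'\pmod{2G}$;
\item an object of $[\M_g,\M_{g'}]$ with integer dimension is a sum of invertible objects;
\item the invertible objects of $[\M_g,\M_g]$ are the images of the $e$ elements of $I$, which are distinct because the $z\iota_g$ are.
\end{itemize}

From now on $g$ runs over representatives for $G/2G$, and $\omega_g=\omega_{\M_g}$.

\begin{lemma}\label{basis}
We have
\[ \sum_g\omega_g=\frac{e(n-2)}{n^{3/2}}\,\omega_\C. \]
The vector $\omega_\C$ and the vectors $\omega_\eta=\sum_g\eta(g)\omega_g$, for the nontrivial characters $\eta$ of $G/2G$, form an orthogonal basis of $W$. Their squared norms are $n^2$ and $e^2(n^2+4)/n$, respectively.
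\end{lemma}

\begin{proof}
By \eqref{Jpairs}, $J(\M_g,\M_{g'})=e\delta_{g,g'}$. Lemma \ref{formulas} gives
\[ \langle\omega_g,\omega_{g'}\rangle=-4+\frac{e(n^2+4)}n\delta_{g,g'},\quad \langle\omega_\C,\omega_g\rangle=\sqrt n(n-2),\quad\|\omega_\C\|=n. \]
Hence $\|\sum_g\omega_g\|=e(n-2)/\sqrt n$, and equality holds in the Cauchy-Schwarz inequality for $\sum_g\omega_g$ and $\omega_\C$. The remaining statements follow from the Gram matrix and $\dim W=e$.
\end{proof}

\begin{proposition}\label{typeone}
Every module category of type $1$ comes from exactly one of the algebras in Theorem \ref{main}(2).
\end{proposition}

\begin{proof}
Pair the identity of Lemma \ref{basis} with $\omega_\M$. Since $\langle\C,\M\rangle=\sqrt n(n-2)$, we obtain $\sum_g\langle\M_g,\M\rangle=e(n-2)^2/n$, that is,
\[ \sum_gJ(\M_g,\M)=e. \]
In \eqref{Jpairs}, the numbers $a_w$ and $b_w$ are non-negative rational multiples of $\sqrt h$, because $hkn$ is a square. So the sum is still $e$ after changing the sign of $\sqrt{n^2+4}$. Some term of the conjugate sum must be positive. Thus for some $g$ there is a pair with
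\[ 0<a_w^2+b_w^2-a_wb_w(d+1/d)=(a_w-b_wd)(a_w-b_w/d). \]
Label the pair so that $b_w\leq a_w$. Then $b_wd<a_w$, and hence
\[ \frac{b_w}{\sqrt h}=\frac{b_w}{a_w+b_w}<\frac1{d+1}<\frac1n\leq\sqrt{\frac k{nh}}. \]
But $b_w$ is an integer multiple of $\sqrt{k/n}$. So $b_w=0$.

Now $w\bar w$ has dimension $h$, so it is a sum of invertible objects of $[\M_g,\M_g]$. It is therefore the image of an algebra $\Lambda$ in $\I$, and $\M$ is the category of modules over $\iota_gw\bar w\bar\iota_g=\Lambda\otimes(1+g\rho)$.

For uniqueness, suppose that $w\in[\M_g,\M]$ and $v\in[\M_{g'},\M]$ both have algebras coming from $\I$. Both have dimension $\sqrt h$, so $v\bar w$ is a sum of invertible objects. Hence $g=g'$, and $v=zw$ for some $z\in I$. Conjugation by $z$ is trivial on $\I$, so the two algebras are isomorphic.
\end{proof}

\subsection{Module categories of type $n/2-1$}
Suppose that $\M$ has type $N-1>1$, where $n=2N$. By Corollary \ref{types}, $N$ is even and $N\geq4$. We will study the dual category $\D=[\M,\M]$, and $a$ and $b$ will denote its two vectors from Section 4.

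For $\nu=\pm1$ let $L_\nu$ be the Lagrangian subgroup of the orbit with $t=N+\nu$. Fix $\nu$, write $L=L_\nu$, and let $x\in[\N_L,\M]$ be a reduced object. The group $F$ of Lemma \ref{duals} has order $N$ and index $2$ in $G_L$. The gradings on $\C_L$ and $[\N_L,\M]$ induce a grading $\D=\D_0\oplus\D_1$.

Let $y$ represent the other $F$-orbit in the graded component containing $x$. Let $K$ be its stabilizer, and put $N'=|F/K|$. By Lemma \ref{orbits} we may choose $\sigma$ so that
\[ x\bar x=1+\nu\sigma+\sum_{g\in F}g\sigma. \]
The same lemma shows that $c=(g\sigma x,y)$ is independent of $g\in F$. Substituting $t'=cN'$ gives
\[ |K|=c^2,\qquad N=c^2N'. \]
The function $f_y$ has sum $N-\nu$, so $f_y=c^2-\nu\delta_{g_1}$ for some $g_1\in F/K$.

Fix $j\in\{0,1\}$. Let $a^j$ and $b^j$ be the components of $a$ and $b$ in $\D_j$, and let $G^j$ be the corresponding coset of $F$ in $G_L$. Define
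\[ u_g=\bar xgx-b^j\quad(g\in G^j),\qquad v_g=\bar xgy-cb^j\quad(g\in G^j/K). \]

\begin{lemma}\label{gram}
The vector $a^j+\nu b^j$ has integer coordinates and equals $\sum_gu_g$. Moreover,
\begin{gather*}
(u_g,u_{g'})=\delta_{g,g'}+\delta_{g+g',0},\qquad (v_g,v_{g'})=\delta_{g,g'}-\delta_{g+g',-g_1},\\
(u_g,v_{g'})=0,\qquad(u_g,b^j)=\nu,\qquad(v_g,b^j)=0.
\end{gather*}
\end{lemma}

\begin{proof}
We have $1+(N\pm1)d=(d\pm1)^2/2$, so
\[ \frac{\dim(y)}{\dim(x)}=c\,\frac{d-\nu}{d+\nu}=c\Bigl(\frac{d-\nu}N-1\Bigr). \]
By \eqref{orth}, $\dm(y)/\dm(x)$ is negative, so it is the Galois conjugate of this number. Let $w\in\D_j$ be simple, and suppose $xw$ has $p$ summands in the orbit of $x$ and $q$ in the orbit of $y$. Then $b_w=qc/N$ and $a_w+\nu b_w=p-qc=p-Nb_w$. This proves the first statement, and shows that
\[ b^j=\frac1{cN'}\sum_{g\in G^j/K}\bar xgy. \]
Frobenius reciprocity and the formulas for $x\bar x$ and $f_y$ give
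\begin{align*}
(\bar xgx,\bar xg'x)&=\delta_{g,g'}+\delta_{g+g',0}+N+2\nu,\\
(\bar xgx,\bar xg'y)&=c(N+\nu),\\
(\bar xgy,\bar xg'y)&=\delta_{g,g'}-\delta_{g+g',-g_1}+c^2N.
\end{align*}
Hence $(\bar xgx,b^j)=N+\nu$, $(\bar xgy,b^j)=cN$, and $\|b^j\|^2=N$. The remaining statements follow.
\end{proof}

The Gram matrix of the $u_g$ and $v_g$ is twice a projection. So every simple $w\in\D_j$ satisfies Bessel's inequality in the form
\begin{equation}\label{bessel}
\sum_{g\in G^j}(u_g,w)^2+\sum_{g\in G^j/K}(v_g,w)^2\leq2,
\end{equation}
with equality iff $w$ lies in the span of these vectors.

\begin{lemma}\label{torsion}
If $e=2$, then $L$ contains the $2$-torsion subgroup $A_2$ of $A$. In all cases the order of the $2$-torsion subgroup of $G_L$ is divisible by $4$.
\end{lemma}

\begin{proof}
Let $z\in L$ be a boson. Suppose $e=2$ and $A_2\not\subseteq L$. Then the Sylow $2$-subgroup of $L$ is cyclic, generated by an isotropic element $(s,\chi)$ of the maximal possible order. One of $s$ and $\chi$ generates the Sylow $2$-subgroup of its factor, so the other is trivial. But then $L$ does not contain $(z,\epsilon_z)$, since $\epsilon_z\neq1$.

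If $e=4$, then $A=I\oplus I^\perp$, and $L\subseteq z^\perp=\langle z\rangle\oplus I^\perp$. So $L=\langle z\rangle\oplus(L\cap I^\perp)$, where the second summand has even order $N$. In both cases we conclude using $G_L\cong\hat L$.
\end{proof}

\begin{lemma}\label{integral}
If $G\not\cong\cy4\times\cy2$, then $b$ has integer coordinates.
\end{lemma}

\begin{proof}
Suppose $b_w\notin\Z$. By Lemma \ref{gram} for both values of $\nu$, we have $a_w\pm b_w\in\Z$, so $b_w\in\frac12+\Z$. Let $w\in\D_j$. Every $(u_g,w)$ lies in $\frac12+\Z$, and so does every $(v_g,w)$ if $c$ is odd. By \eqref{bessel} we have $N\leq8$, and $N+N'\leq8$ if $c$ is odd. Since $N=c^2N'$ is even and at least $4$, the triple $(N,c,N')$ is one of
\[ (4,2,1),\qquad(4,1,4),\qquad(8,2,2). \]
In the last two cases equality holds in \eqref{bessel}. The vector $a^j-\nu b^j=\sum_gu_g-2\nu b^j$ is orthogonal to all $u_g$ and $v_g$, so in these cases $a_w=\nu b_w$.

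This cannot hold for both values of $\nu$. So for one of them $n=8$ and $N'=1$. By (Z3), the $G_L$-orbit of $y$ has $|L_1\cap L_{-1}|$ elements, so $|L_1\cap L_{-1}|=2N'=2$. Lemma \ref{torsion} then excludes $e=2$, and hence $G\cong\cy4\times\cy2$.
\end{proof}

\begin{lemma}\label{Jfour}
If $b$ has integer coordinates, then $J(\M,\M)$ is an integer divisible by $4$.
\end{lemma}

\begin{proof}
The $u_g$ are now integer vectors, and $b_w\geq0$ for all $w$. Lemma \ref{gram} and \eqref{bessel} for $\nu=-1$ show that $|a_w-b_w|\leq2$ for all $w$.

Take $\nu=1$. If $w$ occurs in no $u_g$, then $a_w=-b_w$. If $2g\neq0$, then $u_g=u_{-g}$ has norm $1$. Since $(u_g,b^j)=1$, it is a simple object $w$ with $b_w=1$. It occurs in no other $u_{g'}$, so $a_w+b_w=2$ and $a_w=b_w$.

If $2g=0$, then $u_g=\pm w\pm w'$. Suppose another $u_{g'}$ meets this support. By orthogonality it has the same support and differs from $u_g$ in one sign, say at $w'$. Then $b_{w'}=0$ because $(u_g-u_{g'},b^j)=0$, and also $a_{w'}+b_{w'}=0$. This is absurd, since $\dim(w')>0$.

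Hence $a_w+b_w=\pm1$. Together with $|a_w-b_w|\leq2$ and $\dim(w)>0$, this forces $(a_w,b_w)$ to be $(1,0)$ or $(0,1)$, and likewise for $w'$. Since $(u_g,b^j)=1$, each possibility occurs once. So each $g\in G_L$ with $2g=0$ contributes $1$ to $J(\M,\M)$, and nothing else contributes. Now apply Lemma \ref{torsion}.
\end{proof}

\begin{proposition}\label{none}
If $G\not\cong\cy4\times\cy2$, there is no module category of type greater than $1$.
\end{proposition}

\begin{proof}
Let $\M$ be such a module category, and put $J=J(\M,\M)$. We first check that $\langle\M_g,\M\rangle\in\sqrt n\,\Q(d)$. The two dimensions in $\M$ are $\sqrt{h/2}\,(d-1)$ and $\sqrt{k/2}\,(d+1)$, and $hk$ is a square by Lemma \ref{orbits}. So for $w\in[\M_g,\M]$, both $\dim(\iota_gw)$ and $\dm(\iota_gw)$ lie in $\sqrt{h/2}\,\Q(d)$. Also $\dim(\iota_g)/\dm(\iota_g)^3=\sqrt n/(1+d')^2$. The assertion follows.

By Lemma \ref{formulas}, $\langle\C,\M\rangle=4$. Expanding $\omega_\M$ in the basis of Lemma \ref{basis} gives
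\[ -4+\frac{n^2+4}nJ=\frac{16}{n^2}+\sum_{\eta\neq1}\frac{n\langle\omega_\eta,\omega_\M\rangle^2}{e^2(n^2+4)}, \]
which we rewrite as
\[ \frac{Jn}4-1=\sum_{\eta\neq1}\left(\frac{n\sqrt n\,\langle\omega_\eta,\omega_\M\rangle}{2e(n^2+4)}\right)^2. \]
Thus $r=Jn/4-1$ is a sum of $e-1$ squares in $\Q(d)=\Q(\sqrt{N^2+1})$. By Lemmas \ref{integral} and \ref{Jfour}, $r$ is an integer with $r\equiv-1\pmod n$. There is a boson, so $e$ is $2$ or $4$.

If $e=2$, then either $r$ or $r(N^2+1)$ is a rational square. But both are $3$ modulo $4$.

If $e=4$, then $8\mid n$ by Lemma \ref{central}. So $N^2+1\equiv1\pmod8$, and $\Q(d)$ embeds in the $2$-adic field $\Q_2$. But $r\equiv7\pmod8$, so $r$ is not a sum of three squares in $\Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The module categories of type $0$ were described in Section 3, and the others are dealt with by Propositions \ref{typeone} and \ref{none}. There are $e\,\mu(G_2)$ algebras of the second kind, and $\mu(G_2)$ is $1$, $2$, or $6$ for $e=1$, $2$, or $4$.
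\end{proof}

\section{The Brauer-Picard group}

We recall some facts from \cite{ENO1,DN}. The Picard group $\Pic(\I)$ consists of the invertible module categories over the braided category $\I$. The module category of a division algebra $\Lambda$ is invertible iff $z\mapsto z\Lambda$ is an equivalence from $\I$ to the category of $\Lambda$-$\Lambda$ bimodules. Sending $\Lambda$ to its category of modules in $\C$ gives a homomorphism from $\Pic(\I)$ to the Brauer-Picard group of $\C$.

If $\I$ is non-degenerate, then $\Pic(\I)$ is the orthogonal group of $\theta$. For $e=4$ this is $\cy2$ if there is a boson and $\mathcal S_3$ if not. For $e=2$, the group $\Pic(\I)$ is trivial if there is a boson and is $\cy2$ if not. So Lemma \ref{central} identifies $\Pic(\I)$ with the group $\Pi$ of Theorem \ref{bp}.

\begin{lemma}\label{selfdual}
Suppose $G\not\cong\cy2\times\cy2$, and let $\M$ be a simple module category whose dual category is equivalent to $\C$. Then $\M$ comes from an element of $\Pic(\I)$.
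\end{lemma}

\begin{proof}
If $\M$ has type greater than $1$, then its dual category is $\cy2$-graded, as we saw in Section 5.2. The category $\C$ is not.

If $\M$ has type $1$, then its dual category is the category of bimodules over an algebra $\Lambda$ of invertible objects in some $[\M_g,\M_g]$. The underlying object of an invertible bimodule has integer dimension, so it lies in the image of $\I$. The $\Lambda$-$\Lambda$ bimodules in $\I$ have global dimension $e$. So there are at most $e$ invertible bimodules, and $e<n$ by our assumption on $G$.

Thus $\M=\N_L$ for some $L$. Since $\C_L\cong\C$, there is a division algebra of dimension $1+d$ in $\C_L$. It gives a $\C$-module category of type $1$ in which the orbit with $t=1$ has Lagrangian subgroup $L$. By Proposition \ref{typeone}, the algebra $\Lambda$ of $L$ lies in $\I$.

The half-braiding gives a tensor functor $\C\to\C_L$, $c\mapsto c\Lambda$. It takes $\rho$ to a simple object of dimension $d$. The square of that object is multiplicity free, since $\C_L\cong\C$. So the objects $g\rho$ have distinct images, and hence so do the objects $g$. In particular, the functor from $\I$ to the $\Lambda$-$\Lambda$ bimodules in $\I$ is fully faithful. Both categories have global dimension $e$, so it is an equivalence.
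\end{proof}

\begin{proof}[Proof of Theorem \ref{bp}]
The cosets of $\Out(\C)$ in the Brauer-Picard group correspond to the simple module categories whose dual categories are equivalent to $\C$. Distinct elements of $\Pic(\I)$ give inequivalent $\C$-module categories, since they come from distinct pairs $(H,\psi)$. By Lemma \ref{selfdual}, $\Pic(\I)$ therefore embeds as a set of coset representatives.

Every autoequivalence of $\C$ induces a braided autoequivalence of $\I$, so $\Out(\C)$ normalizes $\Pic(\I)$. The Brauer-Picard group is thus $\Pi\rtimes\Out(\C)$. If $|\Pi|\leq2$ the action is trivial. The group $\mathcal S_3$ has trivial center and no outer automorphisms, so it is a direct factor of any group containing it as a normal subgroup.
\end{proof}

\section{The two exceptional groups}

\subsection{The group $\cy2\times\cy2$}
Theorem \ref{main} applies to this group. The algebras of the first kind give $6$ module categories, and each of the four Q-systems gives $6$ more. The proof of Lemma \ref{selfdual} breaks down because $e=n$, and in fact all $30$ dual categories are equivalent to $\C$ \cite{Gro}. The subgroup $\Pi\rtimes\Out(\C)$, of order $6\cdot12$, has index $1+e=5$. For every other $G$, the proof of the lemma shows that the dual even part of the subfactor is not equivalent to $\C$. So this is the only group of order at least $3$ for which $\C$ can be alone in its Morita equivalence class.

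\subsection{The group $\cy4\times\cy2$}
Here $d=4+\sqrt{17}$. Theorem \ref{bp} applies, as does the classification in types $0$ and $1$. By Corollary \ref{types}, any other simple module category has type $3$. The example constructed in \cite{GIS} has a $\cy2$ de-equivariantization which is Morita equivalent to the even parts of the Asaeda-Haagerup subfactor.

\begin{proposition}
The category for $\cy4\times\cy2$ in \cite{GIS} has a simple module category of type $3$.
\end{proposition}

\begin{proof}
The category $\C$ is Morita equivalent to a $\cy2$-graded extension of its de-equivariantization. So the Asaeda-Haagerup subfactor gives a simple object $w$ in some $[\M,\M']$ with
\[ \dim(w)^2=\frac{5+\sqrt{17}}2=\frac{d+1}2. \]
If $\M$ or $\M'$ has type $0$, then $w\bar w$ or $\bar ww$ lies in some $\C_L$. In that case $\dim(w)^2\in\Z+\Z d$, which is false.

If both have type $1$, then by Proposition \ref{typeone} there are objects $\pi$ and $\pi'$, whose squared dimensions are integers, such that $\pi w\bar\pi'$ lies in some $[\M_g,\M_{g'}]$. Dimensions in that category lie in $\Q(d)$. So $\dim(w)^2$ is a rational multiple of a square in $\Q(d)$, and its norm is a rational square. But $(d+1)/2$ has norm $2$. Hence one of $\M$ and $\M'$ has type $3$.
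\end{proof}

\end{document}
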